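# Location and Height of the Pseudospinodal in a Glass Forming Fluid with Finite Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a rigorous theory of the pseudospinodal in the long-range repulsive fluid that has been used to interpret simulations of supercooled liquids. Let $R$ be the interaction range, $d\ge2$ the dimension, and $\epsilon$ the reduced distance from the mean-field spinodal. The fluid remains metastable, with an Ornstein-Zernike structure function, down to $\epsilon\sim R^{-d/2}(\log R)^{1/2}$. It is unstable when $\epsilon$ is less than a small multiple of $R^{-d/2}$. The growth of the diffraction peak ends at a height of order $R^{d/2}$, up to logarithms. The Ginzburg parameter is therefore $R^d\epsilon^2$. For $d\ge3$ the accepted parameter $R^d\epsilon^{3-d/2}$ predicts a stable fluid at temperatures where it has already decayed.

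## 1. Introduction

Whether the behavior of a supercooled liquid reflects a nearby thermodynamic instability is an old question. Johnson, Mel'cuk, Gould, Klein, and Mountain [1] found that the diffraction peak of a two-dimensional Lennard-Jones mixture rises on cooling as if it would diverge, and then stops rising. They attributed this behavior to a *pseudospinodal*, the remnant at finite range of the spinodal of a mean-field model. In this article we determine the position and height of the pseudospinodal in that model.

We begin by recalling the model [2]. Particles at density $\rho$ and temperature $T$ interact through the potential $R^{-d}\phi(r/R)$, where $\phi$ is the unit step. With lengths in units of $R$, the structure function in the limit $R\to\infty$ is $1/A(k)$ [3], where

$$A(k)=1+\hat v(k),\qquad v=(\rho/T)\,\phi .$$

The transform $\hat\phi$ has a negative minimum on a sphere $|k|=k_0$. Hence $\epsilon=A(k_0)=1-T_s/T$ vanishes at the spinodal temperature $T_s=-\rho\hat\phi(k_0)$.

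For finite $R$ the available theory is heuristic. Scaling arguments [4,5] conclude that mean-field theory applies when $R^d\epsilon^{3-d/2}\gg1$. Brazovskii's Hartree theory [6] gives the condition $R^d\epsilon^{3/2}\gg1$. Both place the breakdown at $\epsilon\sim R^{-2}$ in three dimensions. Pseudospinodals have also been associated numerically with zeros of the partition function in Ising models [7].

The rigorous results known to us stop at a fixed distance from the spinodal. The spectral gap criterion of Kondratiev, Kuna, and Ohlerich [8], recently shown to imply uniqueness and decay of correlations [9,10], requires $(1-\epsilon)e^{\hat v(0)}<1$ for large $R$. Exponentially long confinement of mean-field diffusions has been proved near a fixed linearly stable state [11]. To see the pseudospinodal, we need estimates that hold as $\epsilon\to0$ with $R$, in systems much larger than the correlation length.

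In Section 2 we define metastability and state the results. In Section 3 we bound the diffraction peak and show that the fluid becomes unstable above $T_s$. In Section 4 we construct the metastable fluid at slightly higher temperatures. In Section 5 we compare the results with earlier interpretations.

## 2. Model and results

We allow any bounded, radial, nonincreasing $\phi\ge0$ of compact support such that $\hat\phi$ attains its negative minimum only at $|k|=k_0>0$, with nonzero second radial derivative. The step potential is an example. Then $A(k)-\epsilon$ is comparable to $\min\{(|k|-k_0)^2,1\}$.

Let $n=\rho R^d$. We work on a torus of side $L\ge n^{1/2}$ and volume $V=L^d$, with $d\ge2$, $n$ large, and $|\epsilon|\le\epsilon_0$. Positive constants $c,C,\epsilon_0,\ldots$ depend only on $d$ and $\phi$ unless we say otherwise. An overbar is a spatial average, $(\cdot,\cdot)$ is the $L^2$ product, and $\epsilon_+=\max(\epsilon,0)$.

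A configuration $\omega$ is a sum of $N$ unit point masses. Let $\pi$ be the grand canonical measure with reduced pair potential $v/n$ and activity $ne^{\hat v(0)}$, and let $E$ be its expectation. We use grand canonical Monte Carlo dynamics in continuous time. Each particle is removed at rate one, and particles are inserted at $x$ at rate

$$\lambda(x)=ne^{-u(x)},\qquad u=v*(\omega/n-1).$$

The field $u$ is the deviation of the molecular field from its uniform value. Let $F_a=\{\omega:\|u\|_\infty\le a\}$.

A *state* is a probability measure $\chi^2\pi$ with $\chi\ge0$. Its expectation is $\langle\cdot\rangle$, and its structure function is $S(k)=\langle|\sum_je^{-ikx_j}|^2\rangle/nV$ for $k\neq0$. Its *decay rate* is

$$\kappa=E\int\lambda(x)\,|D_x\chi|^2\,dx,\qquad D_x\chi(\omega)=\chi(\omega+x)-\chi(\omega).$$

This definition follows the restricted ensembles of ref. [12] and the locally stationary distributions of ref. [13].

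The rate $\kappa$ controls lifetimes in both directions. If $\chi$ is supported in a set $F$, the process started from $\chi^2\pi$ stays in $F$ up to time $t$ with probability at least $e^{-\kappa t}$, by reversibility and Jensen's inequality. Conversely, the infimum $\kappa_*$ of $\kappa$ over such states is the bottom of the spectrum of the process killed on leaving $F$. Starting from $\pi(\cdot|F)$, the survival probability is at most $e^{-\kappa_*t}$.

We measure the amplitude of a state by $m=\langle\overline{u^2}\rangle$ and by the least $b$ such that

$$\big\langle\overline{u(\cdot+y)^2|f|^2}\big\rangle\le b^2\big\langle\overline{|f|^2}\big\rangle$$

for all $y$, whenever $f=1$ or $f$ is a partial sum of the Fourier series of $u$. A state supported in $F_a$ has $m\le b^2\le a^2$. A state has *kurtosis at most $K$* if $\langle\overline{|f|^4}\rangle\le K\langle\overline{|f|^2}\rangle^2$ for $f=u$ and all its partial sums. In that case $b^2\le Km$ by the Cauchy-Schwarz inequality.

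Let $\Omega_w$ be the set of wave vectors with $\big||k|-k_0\big|\le w$, and let $S_w$ be the mean of $S$ over $\Omega_w$.

**Theorem 1.** *Let $n^{-1/3}\le w\le w_0$ and $\epsilon\le w^2$. Every state supported in $F_1$ with $b\le w$ and $\kappa\le w^6$ satisfies*

$$c/w^2\le S_w\le Cnw^2 .$$

*In particular, such a state can exist only if $w^4\ge c/n$.*

**Theorem 2.** *There is a constant $a_0>0$ such that every state supported in $F_{a_0}$ has $m\le C(\epsilon_++\kappa+1/n)$.*

**Theorem 3.** *Let $\epsilon>0$ and $C_0\log V\le\Gamma\le c_0n\epsilon^2$, and put $\theta=(\Gamma/n\epsilon^2)^{1/2}$. There is a state supported in $F_a$, with $a=C\theta\epsilon^{3/4}$, such that*

$$\kappa\le e^{-c\Gamma},\qquad |A(k)S(k)-1|\le C\theta\quad(k\ne0).$$

*If also $\Gamma\le c_0\epsilon^{-1/2}$, then $1/S(k)\le A(k)-c/(n\epsilon)$ for $k\in\Omega_{\sqrt\epsilon}$.*

Together these results locate the pseudospinodal.

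**Corollary.** *Fix $K$ and a small $\delta>0$, depending on $K$. Let $L$ be at most a fixed power of $n$, and let $F=F_{\delta n^{-1/4}}$. With constants that may depend on these choices:*

(a) *If $\epsilon\ge C(\log n/n)^{1/2}$, then $\kappa_*\le\exp[-c\min(n\epsilon^2,n^{1/3})]$. At the lower end of this range, the state of Theorem 3 has a peak of order $(n/\log n)^{1/2}$.*

(b) *If $\epsilon\le\delta^3n^{-1/2}$, then $\kappa_*\ge\delta^6n^{-3/2}$. The same lower bound on $\kappa$ holds for every state in the fixed neighborhood $F_{a_0}$ with kurtosis at most $K$.*

(c) *Between these ranges, every state in $F$ with $\kappa\le\delta^6n^{-3/2}$ has $S_w\le C(n\log n)^{1/2}$, where $w^2=\max(\epsilon,\delta^2n^{-1/2})$.*

For (a), take $\Gamma=c\min(n\epsilon^2,n^{1/3})$ in Theorem 3. For small $c$ this gives $a\le\delta n^{-1/4}$. For (b), take $w=\delta n^{-1/4}$ in Theorem 1, using Theorem 2 and $b^2\le Km$ for the second class of states. Part (c) is Theorem 1.

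The set $F$ is much wider than the thermal fluctuations. With $\Gamma=C_0\log V$, the state of Theorem 3 has $\|u\|_\infty\le Cn^{-3/8}(\log n)^{1/2}$.

## 3. Instability of the fluid above the spinodal

The mechanism is as follows. A thermal fluctuation with wave vector $p$ scatters a density wave $k$ into $k+p$. If all three vectors lie near the sphere, they form an equilateral triangle and all three waves are soft. The scattering then lowers the stiffness $\epsilon$ of the original wave by an amount of order $1/n\epsilon$. We make this argument exact by using a trial wave that adapts to the configuration.

**Identities.** The Georgii-Nguyen-Zessin equation [14] states that

$$E\sum_{x\in\omega}G(x,\omega-x)=E\int G(x,\omega)\lambda(x)\,dx .$$

Define $I(Y)=\sum_{x\in\omega}Y(x,\omega-x)-\int Y\lambda$ and $J=1-e^{-v/n}$. Then

$$E[G\,I(Y)]=E\int\lambda(x)Y(x)D_xG\,dx. \tag{1}$$

Direct calculation gives

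$$D_yI(Y)=Y(y)+J*(\lambda Y)(y)+\sum_{x\in\omega}D_yY(x,\omega-x)-\int D_yY(x)\,\lambda(x,\omega+y)\,dx .$$

We take $G=I(Y)^*$ in (1) and apply the Georgii-Nguyen-Zessin equation once more to obtain

$$E|I(Y)|^2=E\big(\lambda Y,(\lambda^{-1}+J)\lambda Y\big)+E\iint\lambda(x)\lambda(y)e^{-v(x-y)/n}D_yY(x)\,[D_xY(y)]^* . \tag{2}$$

For gradients $Y=DG$ this is the Bochner identity of refs. [8,15]. We use it only for square integrable $Y$ that vanish for large $N$.

Next, the definitions of $u$ and $\lambda$ give

$$Au=v*[(\omega-\lambda)/n+r],\qquad r=e^{-u}-1+u, \tag{3}$$

with $0\le r\le u^2$ on $F_1$. Let $G^+(x)=G(x,\omega+x)$. The Georgii-Nguyen-Zessin equation and $D(\chi^2)=2\chi D\chi+(D\chi)^2$ give

$$\Big|\Big\langle\int G\,(\omega-\lambda)\Big\rangle\Big|\le2\kappa^{1/2}\Big\langle\int\lambda|G^+|^2\Big\rangle^{1/2}+\kappa\sup|G^+|+\Big\langle\int\lambda|D_xG(x)|\Big\rangle . \tag{4}$$

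For states supported in $F_1$, only configurations in $F_2$ contribute, and on these $\lambda$ is comparable to $n$.

**The trial wave.** Let $P$ be a set of nonzero wave vectors in $|p|\le2k_0$, of diameter at most $k_0/2$. Put $\nu=|P|/V$ and choose $\tau\ge0$ with $\tau\nu\le1$. Writing $u=\sum_pu_pe^{ipx}$, we define

$$f=\sum_{p\in P}u_pe^{ipx},\qquad X=e^{ikx}(1-\tau f),\qquad Y=\chi e^uX .$$

We also set $\mathcal B=E|I(Y)|^2/nV$, $\zeta^2=\kappa(1+\tau^2)$, and $s_p=\langle|u_p|^2\rangle=\hat v(p)^2S(p)/nV$.

**Lemma 1.** *For every state supported in $F_1$ and every $k\ne0$,*

$$\mathcal B\le A(k)-\sum_{p\in P}\big[2\tau-\tau^2A(k+p)-C\tau^2(b^2+1/n)\big]s_p+C\Big[m+\frac{1+\tau^2\nu}{n}+\zeta^2\Big], \tag{5}$$

$$1-C\zeta\le S(k)^{1/2}\big(\mathcal B^{1/2}+C\zeta\big). \tag{6}$$

*Proof.* Let $h=1+\tau^2|f|^2$. Adding a particle at $y$ changes $f(x)$ by $g(x-y)/n$, where $g=V^{-1}\sum_P\hat v(p)e^{ipx}$ satisfies $|g|\le C\nu$ and $\int|g|^2\le C\nu$. Hence $|D_yh|\le Ch/n$ and $|X(x,\omega+y)|^2\le Ch(x)$. On $F_2$ we have $\bar h\le C(1+\tau^2)$ and $\sup h\le CV(1+\tau^2)$. Put

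$$\Theta=m+\tau^2b^2\sum_Ps_p+\langle\bar h\rangle/n+\zeta^2 .$$

We have $\lambda Y=n\chi X$, $e^u\le1+u+u^2$, and $\|nJ-v\|_1\le C/n$. The first term of (2), divided by $nV$, is therefore at most

$$A(k)+\sum_P[\tau^2A(k+p)-2\tau]s_p+\langle\overline{uh}\rangle+C\Theta .$$

The function $h$ contains only wave vectors with $|p|\le k_0/2$, and $A\ge c$ for $|p|\le3k_0/4$. A smooth cutoff gives an even kernel $M$ with $\|M\|_1\le C$ and $\hat M=\hat v/A$ for $|p|\le k_0/2$. By (3),

$$\int uh=\int G\,[(\omega-\lambda)/n+r],\qquad G=M*h .$$

The term containing $r$ contributes at most $C\Theta$ per unit volume, by the definition of $b$. For the other term we use (4), with $|G^+|+n|D_xG(x)|\le C|M|*h$ and $\int|G^+|^2\le CV^2(1+\tau^2)\bar h$. After division by $nV$, the three terms of (4) are at most $C\zeta(\langle\bar h\rangle/n)^{1/2}$, $C\zeta^2/n$, and $C\langle\bar h\rangle/n$. Thus

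$$|\langle\overline{uh}\rangle|\le C\Theta . \tag{7}$$

By the Cauchy-Schwarz inequality, the second term of (2) is at most $n^2E\iint|e^{-u(x)}D_yY(x)|^2$. With $v=v(x-y)$,

$$e^{-u(x)}D_yY(x)=\chi D_yX(x)+\chi(e^{v/n}-1)X(x,\omega+y)+e^{v/n}X(x,\omega+y)D_y\chi .$$

After division by $nV$, these three pieces contribute at most $C\tau^2\nu/n$, $C\langle\bar h\rangle/n$, and $C\zeta^2$. This proves (5).

Inequality (6) is a Cramér-Rao bound of the type used by Ginibre [16]. Let $\hat\omega=\sum_je^{-ikx_j}$. Because $\bar f=0$, (1) gives

$$E[\chi\hat\omega\,I(Y)]=nV+nE\int\chi X(x)\,(e^{-ikx}+\hat\omega)\,D_x\chi\,dx .$$

The left side has modulus at most $nV(S\mathcal B)^{1/2}$. The last term has modulus at most $C\zeta nV(1+S^{1/2})$. ∎

Taking $\tau=0$ in (7) shows that the mean density of the state is $n[1+O(m+\kappa+1/n)]$. The instability below is therefore not due to a shift of the density.

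**Proof of Theorem 1.** Suppose that $\epsilon\le w^2$ and $b\le w$. Cover the neighborhood of the sphere by a fixed finite family of sets $U$ of diameter $k_0/2$. For $k\in\Omega_w$ take

$$P=\{p\in\Omega_w\cap U:\ k+p\in\Omega_w\}.$$

Then $\nu\le Cw^2$ by Appendix A. If $\tau\le c_1/w^2$ with $c_1$ small, the coefficient of $s_p$ in square brackets in (5) is at least $\tau$, and so

$$\mathcal B\le A(k)-\tau\sum_Ps_p+C[m+(1+\tau^2\nu)/n+\zeta^2]. \tag{8}$$

Let $k$ be the wave vector nearest to a uniformly random point of the sphere. Then $A(k)\le\epsilon+C/n$. Each $p\in\Omega_w$ satisfies $k+p\in\Omega_w$ with probability at least $cw$. We use $\mathcal B\ge0$, average (8) over $k$, and sum over $U$. With $m_w=\sum_{\Omega_w}s_p$, the result is

$$\tau w\,m_w\le C[\epsilon_++m+(1+\tau^2w^2)/n+\zeta^2]. \tag{9}$$

Now assume also that $\kappa\le w^6$. Lemma 1 with $\tau=0$ gives $S(p)\ge c_2/w^2$ for $p\in\Omega_w$, which is the lower bound. Because $|\hat v|\ge1/2$ on $\Omega_w$, we have $m_w\ge cwS_w/n$. Hence (9) becomes

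$$S_w\le C(n/\tau+\tau).$$

Choose $\tau=c_3/w^2$ with $c_3\le c_1$ and $Cc_3\le c_2/2$. The last term is then at most $S_w/2$, and the upper bound follows. ∎

**Proof of Theorem 2.** Let $w$ be a small constant, and take $a_0\le w$, $\epsilon_0\le cw^2$, and $\tau=c_1/w^2$. Inequality (9), which did not require a bound on $\kappa$, gives

$$m_w\le Cw(\epsilon_++m)+C_w(\kappa+1/n).$$

Fix $w$ so that $Cw\le1/4$.

Let $u'$ be the part of $u$ outside $\Omega_w$, where $A\ge cw^2$, and let $G=v*A^{-1}u'$. Then $\overline{G^2}\le C_w\overline{u^2}$, $\sup|G|\le C_wV^{1/2}$, and $|D_xG(x)|\le C_w/n$. Equations (3) and (4) give

$$m-m_w=\langle\overline{u'u}\rangle\le C_w(a_0m+\kappa+1/n).$$

We choose $a_0$ so that $C_wa_0\le1/4$ and add the two inequalities. ∎

## 4. Construction of the metastable fluid

We now prove Theorem 3. The plan is to represent the soft modes by a continuous field whose distribution is log-concave on a set that contains its typical values. Such auxiliary fields have been used for spin systems in ref. [17]. Here the convexity has to be established with an error smaller than $n^{-1/2}$.

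**The auxiliary field.** Let $W_1\ge0$ be an even Schwartz function whose transform is nonnegative, compactly supported, and at least 1 on the unit ball. Let $W$ be the periodization of $Q^dW_1(Qx)$, and put $v_0=v+W\ge0$.

Choose a constant $Z\ge\exp[2+\hat v(0)+\hat W(0)]$. It does not depend on $Q$. Because $\hat v\ge-1$ and $\hat v(k)\to0$ at infinity, we can fix $Q$ so that $\hat v_0\ge-1/(4Z)$. By Wiener's lemma, the convolution operator $H=(1+v_0)^{-1}=(A+W)^{-1}$ is bounded on $L^\infty$, uniformly in $L$ and $\epsilon$.

Let $\xi$ be an independent centered Gaussian field with covariance $W/n$, and define

$$\psi=W*(\omega/n-1)+\xi .$$

This field lies in a finite dimensional space $\mathcal H$ of trigonometric polynomials. Let $\mathbb P$ be the joint law of $(\omega,\psi)$.

Completing the square shows that, given $\psi$, the particles form a Gibbs system with pair potential $v_0/n$ and insertion rate

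$$\lambda_\psi=n\exp[\psi-v_0*(\omega/n-1)-W(0)/2n].$$

This formula defines a reference system for any bounded $\psi$. Let $E_\psi$, $\Xi(\psi)$, $\rho_\psi=E_\psi\lambda_\psi$, and $\Lambda_\psi$ be its expectation, partition function, density, and density covariance operator. The marginal density of $\psi$ is proportional to $e^{-\Phi}$, where

$$\Phi=\tfrac n2(\psi,W^{-1}\psi)+n\int\psi-\log\Xi(\psi),\qquad\Phi''=nW^{-1}-\Lambda_\psi\ \text{ on }\mathcal H .$$

**Lemma 2.** *If $\|\psi\|_\infty\le c$ and $\eta=\|\psi\|_\infty^2+1/n$, then*

$$\log E_\psi e^{(f,\omega)-E_\psi(f,\omega)}\le Cn\|f\|_2^2\qquad(\|f\|_\infty\le1), \tag{10}$$

$$\|\rho_\psi/n-1-H\psi\|_\infty\le C\eta, \tag{11}$$

$$\Lambda_\psi\le n(A+W-H\psi-C\eta)^{-1}. \tag{12}$$

*In (12) the function $H\psi$ acts by multiplication.*

*Proof.* Put $J_0=1-e^{-v_0/n}$ and $O=n/\lambda_\psi+nJ_0$. For any field bounded by 2 we have $\lambda_\psi\le nZ$, and hence $O\ge1/(2Z)$.

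We apply (2) to the reference system with $Y=DG$ and $G$ real. The last term is nonnegative because $D_xD_yG$ is symmetric. With (1) and the Cauchy-Schwarz inequality,

$$\big|E_\psi[(f,\omega)I(DG)]\big|^2\le nE_\psi(f,O^{-1}f)\;E_\psi I(DG)^2 .$$

The operator $G\mapsto I(DG)$ is minus the generator. It is multiplication by $N$, perturbed by operators bounded by a multiple of $(N+1)^{1/2}$. Bounded functions that vanish for large $N$ therefore form a core. The kernel consists of the constants, so the functions $I(DG)$ are dense among those of mean zero. We obtain the Brascamp-Lieb type bound (compare ref. [10])

$$\Lambda_\psi\le nE_\psi O^{-1}\le2nZ. \tag{13}$$

Integrating (13) twice along the fields $\psi+tf$ gives (10).

Let $\sigma=E_\psi\log(\lambda_\psi/n)$, which is bounded because $0\le\rho_\psi\le nZ$. By (10),

$$E_\psi(\lambda_\psi/n)^s=e^{s\sigma}[1+O(1/n)]\qquad(|s|\le2). \tag{14}$$

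The case $s=1$ gives $\sigma=\psi-v_0*(e^\sigma-1)+O(1/n)$, and so $\sigma=H\psi+O(\|\sigma\|_\infty^2+1/n)$. At $\psi=0$ the function $\sigma$ is constant, and the first of these equations forces $\sigma=O(1/n)$. Continuity along $t\psi$, $0\le t\le1$, then gives $\sigma=H\psi+O(\eta)$. This proves (11).

Finally, let $O_0=e^{-\sigma}+nJ_0$ and $\Delta=O-O_0$. Jensen's inequality gives $E_\psi\Delta\ge0$, and (14) gives $E_\psi\Delta(x)^2\le C/n$. The identity

$$O^{-1}=O_0^{-1}-O_0^{-1}\Delta O_0^{-1}+O_0^{-1}\Delta O^{-1}\Delta O_0^{-1}$$

shows that $E_\psi O^{-1}\le O_0^{-1}+C/n$. Because $O_0$ lies between two positive constants, the right side is at most $(O_0-C'/n)^{-1}$. Since $O_0\ge A+W-H\psi-C\eta$, inequality (12) follows from (13). ∎

**The convex region.** Write $\psi=\bar\psi+\psi'$. Let $\Pi$ project onto $|k|\le2k_0$, and define the Hermitian matrix

$$B(\psi)=\Pi A^{-1/2}(H\psi')A^{-1/2}\Pi .$$

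With $\alpha=\theta\epsilon^{3/4}$, let $\mathcal G$ be the unit ball in $\mathcal H$ of the norm

$$\|\psi\|_*=\max\{|\bar\psi|/\theta\epsilon,\ \|\psi'\|_\infty/\alpha,\ \|B(\psi)\|/\theta\}.$$

On $\mathcal G$ we have $\|A^{-1/2}(H\psi)A^{-1/2}\|\le C\theta$. The block inside $\Pi$ is controlled by $B$ and $\bar\psi$. The other blocks are at most $C\alpha\epsilon^{-1/2}$, because $A\ge c$ outside $\Pi$. Also $\eta\le C\theta\epsilon$.

Put $A_\theta=(1-C\theta)A$. For $c_0$ small, $A_\theta\ge A/2$, and Lemma 2 gives on $\mathcal G$

$$\Lambda_\psi\le n(A_\theta+W)^{-1},\qquad\Phi''\ge\mathcal C^{-1},\qquad\mathcal C=\frac{W(A_\theta+W)}{nA_\theta}\le\frac C{nA}. \tag{15}$$

Let $\mathbb P_{\mathcal G}=\mathbb P(\cdot\,|\,\psi\in\mathcal G)$. We claim that the boundary of $\mathcal G$ is rarely approached:

$$\mathbb P_{\mathcal G}(\|\psi\|_*>1/2)\le CVe^{-c\Gamma}. \tag{16}$$

We use two published results.

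- *Hargé's inequality* [18]. If a probability measure has a log-concave density with respect to a centered Gaussian, then the mean of a convex function of the centered variable is at most its Gaussian mean.
- *The matrix bound* [19]. A centered Gaussian Hermitian matrix $B$ of dimension $D$ satisfies $E\,{\rm tr}\,e^{tB}\le D\exp(t^2\|EB^2\|/2)$.

By translation invariance $\psi'$ has mean zero. By (15), convex functions of $\psi'$ are therefore dominated by their means under the Gaussian with covariance $\mathcal C$. For this Gaussian we show in Appendix A that

$$\|EB^2\|\le C/(n\epsilon^2),\qquad E\psi'(x)^2\le C/(n\epsilon^{1/2}). \tag{17}$$

Applying the two results to ${\rm tr}\,e^{\pm tB}$, with $D\le CV$, gives $\mathbb P_{\mathcal G}(\|B\|>\theta/2)\le CVe^{-c\Gamma}$. Applying Hargé's inequality to $e^{\pm t\psi'(x)}$ gives the same bound for $\|\psi'\|_\infty>\alpha/2$. Here we use $n\epsilon^{1/2}\alpha^2=\Gamma$, and Bernstein's inequality reduces the supremum to $CV$ grid points.

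For the constant mode, (11) gives

$$\frac{\partial\Phi}{\partial\bar\psi}=nV\Big[\Big(\frac1{\hat W(0)}-\frac1{A(0)+\hat W(0)}\Big)\bar\psi+O(\alpha^2+1/n)\Big].$$

The error is much smaller than $\theta\epsilon$. For $|\bar\psi|\ge\theta\epsilon/4$, the derivative therefore has the sign of $\bar\psi$ and magnitude at least $cnV\theta\epsilon$. Shifting $\bar\psi$ toward zero by $\theta\epsilon/4$ at fixed $\psi'$ shows that $|\bar\psi|>\theta\epsilon/2$ has probability at most $e^{-cV\Gamma}$. This proves (16).

We also need, for $a=C_1\alpha$ with $C_1$ large,

$$\mathbb P_{\mathcal G}(\|u\|_\infty>a/2)\le V^Ce^{-c\Gamma}. \tag{18}$$

Take a grid of mesh about $1/n$. Within each cell, $u$ lies between the values at the grid point of $v^\pm*\omega/n-\hat v(0)$, where $v^\pm(y)=v((|y|\mp C/n)_+)$. By monotonicity of $v$, $\|v^+-v^-\|_1\le C/n$. Given $\psi\in\mathcal G$, these variables have mean $O(\alpha)$ by (11). By (10) they deviate from the mean by more than $\alpha$ with probability at most $2e^{-cn\alpha^2}\le2e^{-c\Gamma}$. A union bound gives (18).

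**The state and its lifetime.** Let $q(\omega)=\mathbb P(\psi\in\mathcal G\,|\,\omega)$, and take $\chi$ proportional to $q^{1/2}1_{F_a}$. The resulting state is the particle marginal of $\mathbb P_{\mathcal G}$ conditioned on $F_a$.

Adding a particle at $x$ shifts $\psi$ by $W(\cdot-x)/n$, whose norm $\|\cdot\|_*$ is at most $C/(n\theta\epsilon)<1/2$. Let $q_1(\omega)=\mathbb P(1/2<\|\psi\|_*\le1\,|\,\omega)$. The triangle inequality in $L^2$ of the variable $\xi$ gives

$$|D_xq^{1/2}|^2\le q_1(\omega)+q_1(\omega+x).$$

By the Georgii-Nguyen-Zessin equation, $E\int\lambda|D_xq^{1/2}|^2\le E[q_1(\int\lambda+N)]$. Both $\int\lambda$ and $E_\psi N$, for $\psi\in\mathcal G$, are at most $CnV$. Hence (16) bounds this quantity by $V^Ce^{-c\Gamma}Eq$.

The factor $1_{F_a}$ changes on adding a particle only if $\|u\|_\infty>a/2$. By (18), its contribution obeys the same bound, and the normalization is at least $Eq/2$. Thus $\kappa\le V^Ce^{-c\Gamma}$. For $C_0$ large, $\kappa$ and the right side of (18) are both less than $e^{-c'\Gamma}\le V^{-4}$.

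**The structure function.** We decompose the variance of $(f,\omega)$ under $\mathbb P_{\mathcal G}$ by conditioning on $\psi$. The Brascamp-Lieb inequality [20] states that ${\rm Var}\,G$ is at most the mean of $(\nabla G,(\Phi'')^{-1}\nabla G)$. We apply it to $G=E_\psi(f,\omega)$, whose gradient is the projection of $\Lambda_\psi f$ on $\mathcal H$. The total variance is then at most the mean of

$$(f,\Lambda_\psi f)+(\nabla G,(\Phi'')^{-1}\nabla G)=\sup_{g\in\mathcal H}\big[(f+g,\Lambda_\psi(f+g))-n(g,W^{-1}g)\big].$$

The right side increases with $\Lambda_\psi$. Inserting (15) and maximizing mode by mode bounds it by $n(f,A_\theta^{-1}f)$. Nonzero Fourier modes have mean zero, and conditioning on $F_a$ changes second moments upward by a factor of at most $1+2V^{-4}$. Hence $A(k)S(k)\le1+C\theta$.

Lemma 1 with $\tau=0$ gives $A(k)S(k)\ge1-C\theta$, because $m\le a^2\le C\theta\epsilon$ and $\kappa\le V^{-4}$.

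For the last assertion, take $w=\epsilon^{1/2}$ and $k\in\Omega_w$. Choose $U$ so that $\nu\ge c\epsilon$, which is possible by Appendix A. Then $\sum_Ps_p\ge c\nu/(n\epsilon)$. With $\tau=c_4/\epsilon$ and $c_4$ small, (6) and (8) give

$$1/S(k)\le A(k)-c/(n\epsilon)+C(m+1/n).$$

Since $m\le C\Gamma/(n\epsilon^{1/2})\le Cc_0/(n\epsilon)$, the last term is absorbed when $c_0$ and $\epsilon_0$ are small. This completes the proof of Theorem 3. ∎

## 5. Interpretation and summary

At fixed density, the fluid loses its stability at a temperature $T_{\rm ps}$ strictly above the mean-field spinodal, in the sense of the Corollary:

$$cR^{-d/2}\le\frac{T_{\rm ps}-T_s}{T_s}\le CR^{-d/2}(\log R)^{1/2}.$$

Across this interval the lifetime falls from an arbitrarily high power of $R$ to at most order $R^{3d/2}$. The diffraction peak follows the mean-field divergence until it reaches $R^{d/2}$, up to logarithms, and it goes no higher. This is the behavior that ref. [1] took as the signature of a pseudospinodal.

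In two dimensions our exponent agrees with the criterion $R^d\epsilon^{3-d/2}\gg1$ of refs. [4,5]. In three dimensions it does not. The fluid is already unstable at $\epsilon\sim R^{-3/2}$, where that parameter is still of order $R^{3/4}$. The criterion treats the soft modes as if they were concentrated near a few wave vectors. In fact they fill a shell, and every soft mode belongs to resonant triangles.

The Hartree correction [6] lowers the peak. The last part of Theorem 3 shows that the net correction has the opposite sign and relative size at least $c/(n\epsilon^2)$.

Ref. [4] also argued that the measured exponent of the peak is reduced to $1/2$ in two dimensions and to zero in three. For the model considered here, Theorem 3 shows that the ensemble average has exponent 1 at finite $R$ in every dimension $d\ge2$. Smaller fitted values are not asymptotic exponents of this model.

The physical mechanism has perturbative precedents. The cubic one-loop term has been included in theories of asymmetric block copolymers [21]. It is also contained in the hypernetted-chain equation, whose solutions are known to end before a true spinodal [22]. Keeping only this term gives $S^{-1}=\epsilon-{\rm const}\times S/n$ at the peak, and the solution ends at $\epsilon\sim n^{-1/2}$. That calculation suggests our exponent but is uncontrolled where the solution ends. The new content here is a nonperturbative proof, for the particle system, of both stability and instability on this scale.

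Several questions remain open. We have not removed the logarithm or computed the constants. The lifetimes refer to grand canonical dynamics. Our instability theorem leaves open the possibility of states with rare large spikes, which lie outside $F$ and have unbounded kurtosis. It also does not determine whether the decaying fluid forms a glass or a crystal. Finally, the results require large $R$, so their application to the Lennard-Jones mixture remains an analogy.

## Appendix A. Sums over the shell

For $k_0/2\le|k|\le3k_0/2$, the spheres $|p|=k_0$ and $|k+p|=k_0$ intersect transversally, uniformly in $k$. The image of Lebesgue measure under $p\mapsto(|p|,|k+p|)$ therefore has a density bounded above and below near $(k_0,k_0)$.

Since $wL\ge n^{1/6}$, lattice counts are comparable to volumes. Thus $|\Omega_w|$ is comparable to $wV$. For $k\in\Omega_w$, the number of $p\in\Omega_w$ with $k+p\in\Omega_w$ is comparable to $w^2V$.

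Under the hypotheses of Theorem 3 we have $L^{-1}\le\epsilon^{1/2}$, so $A$ varies by a bounded factor over each cell of the reciprocal lattice. For sums over a bounded region, $\int dq/(\epsilon+q^2)=\pi\epsilon^{-1/2}$ and the analogous integral of the square give

$$\frac1V\sum_p\frac1{A(p)}\le\frac C{\epsilon^{1/2}},\qquad\frac1V\sum_p\frac1{A(p)^2}\le\frac C{\epsilon^{3/2}},\qquad\frac1V\sum_p\frac1{A(p)A(k+p)}\le\frac C\epsilon .$$

The last bound holds for $k_0/2\le|k|\le3k_0/2$. Near $(k_0,k_0)$ the integral factorizes, and elsewhere one of the two factors is bounded.

The first sum gives the second estimate in (17). By translation invariance, $EB^2$ is diagonal in the Fourier basis, with entries at most

$$\frac C{nA(k)}\,\frac1V\sum_{|p|\le4k_0}\frac1{A(p)A(k+p)} .$$

For $k_0/2\le|k|\le3k_0/2$ this is at most $C/(n\epsilon^2)$. For other $k$ we have $A(k)\ge c$, and the Cauchy-Schwarz inequality gives $C/(n\epsilon^{3/2})$. This proves (17).
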